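\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fc}{\mathrm{fc}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Algebraic isomorphisms between $\ell^1$-crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ and $H$ be discrete groups with infinite conjugacy classes, acting on compact Hausdorff spaces $X$ and $Y$. We show that if $X$ and $Y$ are connected, then the two actions are conjugate if and only if the crossed products $\ell^1(G,C(X))$ and $\ell^1(H,C(Y))$ are isomorphic as algebras. For arbitrary $X$ and $Y$, these algebras are Morita equivalent if and only if the actions are virtually conjugate. The actions need not be free or minimal, they need not preserve a measure, and nothing is assumed about the norm of the isomorphism. As a special case, Wendel's theorem holds for these groups without its isometric hypothesis: the algebra $\ell^1(G)$ determines $G$. We also classify the $\ell^1$-crossed products of simple unital C*-algebras by such groups up to Morita equivalence. The proofs rest on a decomposition theorem for bounded groups of units in an arbitrary $\ell^1$-crossed product.
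\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to recover a group action from the purely algebraic structure of its crossed product. The question of whether an algebra built from a dynamical system remembers that system goes back to Arveson \cite{Arv}. Selfadjoint crossed products forget a great deal; for Cantor minimal systems they retain only the strong orbit equivalence class \cite{GPS}. Arveson's remedy was to discard the negative powers of the transformation. Arveson and Josephson \cite{ArvJ}, Peters \cite{Pet}, Hadwin and Hoover \cite{HadH} and Power \cite{Pow} proved, under various hypotheses on the map, that the resulting algebras determine it up to conjugacy. Davidson and Katsoulis \cite{DK} removed those hypotheses. Their theorem applies to a whole class of Banach algebras, the topological conjugacy algebras, one of which is $\ell^1(\bbZ^+,C(X))$. It restricts neither the dynamics nor the isomorphism.

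It is natural to look for a theorem of the same strength for the action of a group $G$. The method of \cite{DK} uses characters and triangular $2\times2$ representations, whereas $\ell^1(G,C(X))$ often has no finite dimensional representations at all. The results closest to ours assume instead that the isomorphism is isometric, or nearly so. When $X$ is a point, Wendel \cite{Wen} showed that isometrically isomorphic group algebras come from isomorphic groups, and Kalton and Wood \cite{KW} allowed isomorphisms of norm close to one. For abelian groups, arbitrary homomorphisms were described by Beurling and Helson \cite{BH} and Cohen \cite{Coh}. Choi, Gardella and Thiel \cite{CGT} classified the $L^p$-crossed products of topologically free actions, $p\ne2$, up to isometric isomorphism. Very recently Gardella and Roland \cite{GR} proved that two $\ell^1$-crossed products are isometrically isomorphic exactly when the actions are conjugate. The last two papers locate $C(X)$ by means of hermitian elements, which an algebraic isomorphism need not preserve.

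We remove the isometric hypothesis for all groups with infinite conjugacy classes (ICC groups) and all of their actions on compact spaces. The class includes the non-abelian free groups, the groups $\mathrm{PSL}_n(\bbZ)$ for $n\ge2$, all infinite simple groups and many amenable groups. Our main result, Theorem~\ref{main}, states that two such crossed products are Morita equivalent if and only if the actions are conjugate after passing to clopen pieces and subgroups of finite index. If the spaces are connected, or more generally if the actions have no non-trivial finite quotients, then the algebras are isomorphic if and only if the actions are conjugate (Corollary~\ref{conj}). In particular the algebra then determines the acting group. Two qualifications are unavoidable. Subgroups of finite index must appear in general (Example~\ref{induced}), and without the ICC hypothesis the theorem fails already for $\bbZ^2$ (Example~\ref{sturm}).

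The case of a one point space concerns group algebras. If $G$ is ICC and $H$ is any discrete group, then every algebra isomorphism of $\ell^1(G)$ onto $\ell^1(H)$ is composed of a character, a group isomorphism and an inner automorphism (Corollary~\ref{wendel}). We also show that $\ell^1(G)$ determines $G$ within a larger class, which contains all torsion-free nilpotent groups and all bi-orderable groups (Theorem~\ref{central}). In another direction, Davidson and Katsoulis \cite{DK2} raised the problem of algebraic isomorphisms for semicrossed products with non-commutative coefficients. Theorem~\ref{simple} treats its counterpart for actions of ICC groups on simple unital C*-algebras.

We end this introduction with a word on the method. An isomorphism carries $G$ to a bounded group of units $v_g$ in the other algebra. Each $v_g$ has a large Fourier coefficient, and only boundedly many. For group algebras the first fact is the positive height condition of Ioana, Popa and Vaes \cite{IPV}, under which they showed that a $*$-isomorphism between group von Neumann factors comes from a group isomorphism. That result is the nearest antecedent of Corollary~\ref{wendel}. Its proof averages with respect to a trace, and our algebras usually have none. We proceed instead by choosing $g$ so that $v_g$ breaks into as many distant pieces as possible. No piece can then be broken further, so each one travels along a well defined \emph{trajectory}. This leads to Theorem~\ref{decomp}, which holds for all groups. The extraction of the pieces is modelled on concentration compactness \cite{Lio}, and the use of an extremal limit of translates recalls the proof of Cohen's idempotent theorem by It\^o and Amemiya \cite{IA}.

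\section{Definitions and examples}

All groups are discrete, with identity $e$. All C*-algebras are unital and non-zero, and all homomorphisms and Morita equivalences are complex linear. We make no countability assumptions. The elements of a group $H$ with finitely many conjugates form a normal subgroup $H_{\fc}$, and $H$ is \emph{ICC} if $H_{\fc}=\{e\}$.

Let $\beta$ be an action of $H$ by $*$-automorphisms of a C*-algebra $\B$. The crossed product $B=\ell^1(H,\B)$ consists of the series
\[
 b=\sum_{h\in H}b(h)u_h,\qquad b(h)\in\B,\qquad \|b\|=\sum_h\|b(h)\|<\infty,
\]
multiplied according to $u_hu_k=u_{hk}$ and $u_hc=\beta_h(c)u_h$ for $c\in\B$. We write $b|_S=\sum_{h\in S}b(h)u_h$ for $S\subseteq H$, and $\|b\|_\infty=\max_h\|b(h)\|$. The formula $(ab)(h)=\sum_t a(t)\beta_t(b(t^{-1}h))$ gives
\begin{equation}\label{young}
 \|ab\|_\infty\le\|a\|\,\|b\|_\infty .
\end{equation}

Recall that unital algebras $A$ and $B$ are Morita equivalent if and only if $A$ is isomorphic to $pM_n(B)p$ for some $n$ and some idempotent $p$ which is \emph{full}, meaning that it generates $M_n(B)$ as an ideal. Note that $M_n(\ell^1(H,\B))=\ell^1(H,M_n(\B))$.

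\begin{defn}
Let $G$ and $H$ act on non-empty compact Hausdorff spaces $X$ and $Y$. The actions are \emph{conjugate} if there are an isomorphism $\phi:G\to H$ and a homeomorphism $\sigma:X\to Y$ with $\sigma(gx)=\phi(g)\sigma(x)$.

They are \emph{virtually conjugate} if there are non-empty clopen sets $X_i\subseteq X$ and $Y_i\subseteq Y$, invariant under subgroups $G_i\le G$ and $H_i\le H$ of finite index, $1\le i\le m$, such that
\[
 X=\bigsqcup_{i}\ \bigsqcup_{gG_i\in G/G_i}gX_i,\qquad
 Y=\bigsqcup_{i}\ \bigsqcup_{hH_i\in H/H_i}hY_i,
\]
and the action of $G_i$ on $X_i$ is conjugate to that of $H_i$ on $Y_i$ for each $i$.

An action on $X$ is \emph{indecomposable} if $\emptyset$ and $X$ are the only clopen sets invariant under a subgroup of finite index.
\end{defn}

Every action on a connected space is indecomposable. So is every action for which the subgroups of finite index are topologically transitive, such as a Bernoulli shift over an infinite group. Two indecomposable actions which are virtually conjugate are conjugate.

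\begin{eg}\label{induced}
In the notation of the definition, the characteristic function of $\bigcup_iX_i$ is a full idempotent of $\ell^1(G,C(X))$, and its corner is $\bigoplus_i\ell^1(G_i,C(X_i))$. Hence virtually conjugate actions have Morita equivalent crossed products. Choosing coset representatives, we see that in fact
\[
 \ell^1(G,C(X))\cong\bigoplus_iM_{[G:G_i]}\big(\ell^1(G_i,C(X_i))\big).
\]
For instance, the free group $F_2$ and the free product of four copies of $\bbZ/2$ are non-isomorphic ICC groups, and each contains $F_3$ with index two. Their actions on the two cosets both have crossed product $M_2(\ell^1(F_3))$.
\end{eg}

\begin{eg}\label{sturm}
Let $T$ be the shift on the Sturmian subshift of $\{0,1\}^{\bbZ}$ with irrational slope $\tau$. Let $f_m$, $m\in\bbZ$, be the integer cocycle over $T$ with $f_1(x)=x_0$. Then $|f_m(x)-m\tau|<1$, so each $f_m$ takes at most two values. Let $S$ be the full shift on $\{0,1\}^{\bbZ}$, and consider the following two actions of $\bbZ^2$ on the product space:
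\[
 (m,n)\cdot(x,y)=(T^mx,S^ny),\qquad (m,n)*(x,y)=(T^mx,S^{n+f_m(x)}y).
\]
Fixing the continuous functions and sending $u_{(m,n)}$ to $\sum_ju_{(m,n+j)}1_{\{f_m=j\}}$ defines an isomorphism of the second crossed product onto the first. Both it and its inverse have norm at most $2$.

The actions are not virtually conjugate. In the first, every point is recurrent for every element $(m,0)$. In the second, suppose that $(m,n)\ne0$ and that $y\neq0$ has finite support. Then $(x,y)$ is not recurrent for $(m,n)$, because $|jn+f_{jm}(x)|\to\infty$ as $|j|\to\infty$. Such points are dense.
\end{eg}

We need two general facts about maps between crossed products.

\begin{lem}\label{cont}
If $p\in B=\ell^1(H,\B)$ is an idempotent, then every algebra isomorphism of a Banach algebra onto $pBp$ is bounded and has a bounded inverse.
\end{lem}

\begin{proof}
The $*$-algebra $B$ embeds in the reduced C*-crossed product. If $b$ lies in the radical of $B$, then the image of $b^*b$ is selfadjoint and quasinilpotent, so $b=0$. Thus $B$, and hence $pBp$, is semisimple. By Johnson's theorem \cite{Joh}, a homomorphism of a Banach algebra onto a semisimple Banach algebra is continuous.
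\end{proof}

Call a bounded set $K\subseteq\ell^1(H,\B)$ \emph{tight} if for each $\eps>0$ there is a finite $F\subseteq H$ with $\|b|_{H\setminus F}\|\le\eps$ for all $b\in K$.

\begin{lem}\label{tight}
Let $\A$ and $\B$ be C*-algebras. Every bounded linear map $R:\ell^1(G,\A)\to\ell^1(H,\B)$ takes tight sets to tight sets.
\end{lem}

\begin{proof}
A tight set is uniformly approximated by bounded subsets of finite sums of the spaces $\A u_g$. It is therefore enough to show that a bounded map $R:\A\to\ell^1(H,\B)$ takes the unit ball to a tight set. If it does not, there are $\eps>0$, disjoint finite sets $F_n\subseteq H$ and contractions $a_n\in\A$ with $\|(Ra_n)|_{F_n}\|>\eps$. Choose functionals $\varphi_n$ of norm one which norm these elements, and put $\psi_n(a)=\varphi_n((Ra)|_{F_n})$. Then $\|\psi_n\|>\eps$, while $\|\sum t_n\psi_n\|\le\|R\|\max|t_n|$ for all finite scalar sequences. By the Bessaga--Pe{\l}czy\'nski theorem \cite{BP}, $\A^*$ contains a copy of $c_0$. This is impossible, since the predual of a von Neumann algebra is weakly sequentially complete \cite[Corollary III.5.2]{Tak}.
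\end{proof}

\section{The trajectories of a bounded group of units}

In this section $G$ and $H$ are arbitrary groups, $B=\ell^1(H,\B)$, and $g\mapsto v_g$ is a homomorphism of $G$ into the invertible group of $B$ with $\|v_g\|\le M$ for all $g$. By \eqref{young},
\begin{equation}\label{height}
 M^{-1}\|b\|_\infty\le\|v_gb\|_\infty\le M\|b\|_\infty\qquad(b\in B,\ g\in G).
\end{equation}

\begin{defn}
Two functions $\theta,\theta':G\to H$ are \emph{equivalent} if the set $\{\theta(g)\theta'(g)^{-1}:g\in G\}$ is finite. A \emph{trajectory} is an equivalence class. An element $b\in B$ \emph{follows} $\theta$ if for each $\eps>0$ there is a finite $F\subseteq H$ such that
\[
 \big\|(v_gb)|_{H\setminus F\theta(g)}\big\|_\infty\le\eps\quad\text{for all }g\in G.
\]
This depends only on the class $s$ of $\theta$. The elements which follow it form a closed subspace $V_s$ of $B$.
\end{defn}

The formula $(k\theta h)(g)=\theta(gk)h$ defines commuting actions of $G$ on the left, and $H$ on the right, of the set of trajectories. Directly from the definition,
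\begin{equation}\label{cov}
 v_kV_s=V_{ks},\qquad V_su_h=V_{sh},\qquad V_s\B\subseteq V_s .
\end{equation}

\begin{lem}\label{mult}
Suppose that $b$ follows $\theta$ and $K\subseteq B$ is tight. For each $\eps>0$ there is a finite $F$ with $\|(av_gb)|_{H\setminus F\theta(g)}\|_\infty\le\eps$ for all $a\in K$ and $g\in G$. In particular, if $a\in B$ and $\{v_gav_g^{-1}:g\in G\}$ is tight, then $aV_s\subseteq V_s$ for all $s$.
\end{lem}

\begin{proof}
For suitable finite sets $L$ and $L'$, \eqref{young} shows that $av_gb$ is within $\eps$ of $a|_L\,(v_gb)|_{L'\theta(g)}$ in the norm $\|\cdot\|_\infty$, for all $a\in K$ and $g\in G$. The latter element is supported in $LL'\theta(g)$. For the last statement, write $v_gab=(v_gav_g^{-1})v_gb$.
\end{proof}

It is not clear at this point that any $V_s$ is non-zero. To find elements of these spaces we count the distant pieces into which $v_g$ can be broken. Put
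\[
 N(b)=\inf_{g\in G}\|v_gb\|_\infty .
\]
Then $N(v_kb)=N(b)$, and by \eqref{height},
\[
 M^{-1}\|b\|_\infty\le N(b)\le\|b\|_\infty,\qquad |N(b)-N(b')|\le M\|b-b'\|_\infty .
\]
Let $F\subseteq H$ be a finite symmetric set containing $e$. Two subsets of $H$ are \emph{$F$-separated} if $hh'^{-1}\notin F$ whenever $h$ is in one and $h'$ is in the other. For $n\ge1$, $\delta>0$ and $0<\eta\le1$, let $E(n,\delta,F,\eta)$ be the set of $g\in G$ for which there are finitely supported $b_1,\dots,b_n\in B$, with pairwise $F$-separated supports, such that
\begin{equation}\label{witness}
 \Big\|v_g-\sum_{i=1}^n b_i\Big\|_\infty<\eta\qquad\text{and}\qquad N(b_i)>\delta-\eta\quad(1\le i\le n).
\end{equation}
We call the $b_i$ \emph{witnesses}. These sets decrease as $F$ grows and $\eta$ shrinks.

Let $\Omega$ be the compact space of ultrafilters on $G$, on which $G$ acts by left translation. Let $I(n,\delta)\subseteq\Omega$ be the closed set of ultrafilters which contain $E(n,\delta,F,\eta)$ for all $F$ and $\eta$.

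\begin{lem}\label{ideal}
The set $I(n,\delta)$ is $G$-invariant. It is empty if $n>M/\delta$, and $I(1,\delta)=\Omega$ if $\delta\le1/M$.
\end{lem}

\begin{proof}
Given $k\in G$, $F$ and $\eta$, choose a finite set $L\ni e$ so that $w=v_k|_L$ satisfies $\|v_k-w\|\le\eta/(2M(M+1))$. Let $b_1,\dots,b_n$ witness that $g\in E(n,\delta,L^{-1}FL,\eta/2M)$. Their supports are disjoint, so $\|b_i\|_\infty\le\|\sum_jb_j\|_\infty\le M+1$. The elements $wb_i$ have $F$-separated supports. Moreover
\[
 \Big\|v_{kg}-\sum_iwb_i\Big\|_\infty<M\frac{\eta}{2M}+(M+1)\|v_k-w\|\le\eta
\]
and $N(wb_i)\ge N(v_kb_i)-\eta/2>\delta-\eta$. Hence $kg\in E(n,\delta,F,\eta)$, which proves invariance.

If \eqref{witness} holds with $\eta<\delta/2$, then $v_g$ has $n$ coefficients of norm greater than $\delta-2\eta$, so $n(\delta-2\eta)\le M$. Finally, $N(v_g)=N(1)\ge1/M$, so a single truncation of $v_g$ is a witness when $\delta\le1/M$.
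\end{proof}

Fix a minimal non-empty closed invariant set $\Omega_0\subseteq\Omega$ and an ultrafilter $\omega\in\Omega_0$. We say that a statement holds \emph{for most $g$} if it holds on a set in $\omega$. Let $\hat\B$ be the C*-algebra of bounded families $(c_g)_{g\in G}$ in $\B$, modulo those with $\lim_\omega\|c_g\|=0$. The group $H$ acts on it coordinatewise, and $\hat B=\ell^1(H,\hat\B)$ contains $B$ isometrically. As the $v_g$ belong to $\hat B$, we also have spaces $\hat V_s\subseteq\hat B$, and $V_s=\hat V_s\cap B$.

Let $\hat H$ be the group of functions $\rho:G\to H$ modulo equality for most $g$. It contains $H$ as the constants. For $\rho\in\hat H$, let $x_\rho$ and $y_\rho$ be the coefficientwise limits of $v_gu_{\rho(g)}^{-1}$ and $u_{\rho(g)}v_g^{-1}$. That is,
\[
 x_\rho(h)=\big(v_g(h\rho(g))\big)_g,\qquad
 y_\rho(h)=\big(\beta_{\rho(g)}(v_{g^{-1}}(\rho(g)^{-1}h))\big)_g .
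\]
Choose representatives $\rho_i$ of the cosets $H\rho$ in $\hat H$, and write $x_i=x_{\rho_i}$ and $y_i=y_{\rho_i}$.

\begin{lem}\label{unit}
We have $\sum_i\|x_i\|\le M$, $\sum_i\|y_i\|\le M$ and $\sum_ix_iy_i=1$ in $\hat B$.
\end{lem}

\begin{proof}
Each element of $\hat H$ is uniquely of the form $h\rho_i$, and finitely many distinct elements of $\hat H$ take distinct values for most $g$. This gives the two bounds.

Fix $h\in H$. The $h$-th coefficient of $1=v_gv_{g^{-1}}$ is $\sum_{t\in H}z_g(t)$, where $z_g(t)=v_g(t)\beta_t(v_{g^{-1}}(t^{-1}h))$. The $h$-th coefficient of $\sum_ix_iy_i$ is $\sum_{\tau\in\hat H}z_\tau$, where $z_\tau=(z_g(\tau(g)))_g$. Given $\eps>0$, the set $\{t:\|v_g(t)\|>\eps\}$ has at most $M/\eps$ elements. For most $g$ it therefore has a fixed size $m$, and we list it as $\tau_1(g),\dots,\tau_m(g)$. The remaining terms of $\sum_tz_g(t)$ have total norm at most $\eps M$. Any $\tau\in\hat H$ other than $\tau_1,\dots,\tau_m$ satisfies $\lim_\omega\|v_g(\tau(g))\|\le\eps$, so these $z_\tau$ also have total norm at most $\eps M$. Thus the two coefficients differ by at most $2\eps M$.
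\end{proof}

The next proposition is the key step, and the only one which uses the minimality of $\Omega_0$.

\begin{prop}\label{coherent}
Each $x_\rho$ follows some trajectory.
\end{prop}

\begin{proof}
Let $x=x_\rho\ne0$. Fix $0<\eps\le1$ and put $\delta=\eps/M$. By Lemma~\ref{ideal} there is a largest $n$ with $\Omega_0\subseteq I(n,\delta)$. The set $\Omega_0\cap I(n+1,\delta)$ is a proper closed invariant subset of $\Omega_0$, so it is empty. By compactness there are $F_0$ and $\eta_0\le\eps$ such that
\[
 E_0=E(n+1,\delta,F_0,\eta_0)
\]
belongs to no ultrafilter in $\Omega_0$. Let $m\ge M/\eta_0$ be an integer.

\smallskip
\noindent\textbf{Claim.} If $k\in G$ and the coefficients of $v_kx$ at $h$ and $h'$ both have norm greater than $\eps$, then $hh'^{-1}\in F_0^m$.
\smallskip

Choose a finite symmetric $F\supseteq F_0$ containing $hh'^{-1}$. Since $v_k$ is a fixed absolutely convergent series, $(v_kx)(h)=(v_{kg}(h\rho(g)))_g$, and likewise for $h'$. Also $k\omega\in\Omega_0$. Hence, for most $g$,
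\[
 kg\in E(n,\delta,F,\eta_0)\setminus E_0,\qquad \|v_{kg}(t)\|>\eps,\qquad\|v_{kg}(t')\|>\eps,
\]
where $t=h\rho(g)$ and $t'=h'\rho(g)$. Fix such a $g$, and let $b_1,\dots,b_n$ be witnesses for $kg$. As $\eps\ge\eta_0$, each of $t,t'$ lies in the support of a witness. As $tt'^{-1}=hh'^{-1}\in F$, it is the same witness, say $b_1$.

The set $S=\{r\in\supp b_1:\|v_{kg}(r)\|\ge\eta_0\}$ contains $t$ and $t'$ and has at most $m$ elements. Join $r,r'\in S$ by an edge when $rr'^{-1}\in F_0$, and let $S'$ be the connected component of $t$. If $hh'^{-1}\notin F_0^m$, then $t'\notin S'$. Put
\[
 b'=v_{kg}|_{S'},\qquad b''=v_{kg}|_{S\setminus S'} .
\]
The elements $b',b'',b_2,\dots,b_n$ have $F_0$-separated supports, and their sum is at distance less than $\eta_0$ from $v_{kg}$ in the norm $\|\cdot\|_\infty$. Both $N(b')$ and $N(b'')$ exceed $\eps/M=\delta$. Thus $kg\in E_0$, a contradiction. This proves the claim.

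Now let $\theta(k)$ be a point at which $v_kx$ has a coefficient of largest norm. By \eqref{height}, that norm is at least $\|x\|_\infty/M$. For $\eps<\|x\|_\infty/M$, the claim shows that every coefficient of $v_kx$ outside $F_0^m\theta(k)$ has norm at most $\eps$. Since $F_0^m$ does not depend on $k$, the element $x$ follows $\theta$.
\end{proof}

The following lemma separates different trajectories, and also brings us back from $\hat B$ to $B$.

\begin{lem}\label{separate}
Let $b=\sum_{j\in J}b_j$ be a countable absolutely convergent sum with $b_j\in\hat V_{s_j}$. For a trajectory $s$, put $b'=\sum_{s_j=s}b_j$. If $b\in B$, then $b'\in B$. If $b=0$, then $b'=0$.
\end{lem}

\begin{proof}
Let $\theta$ and $\theta_j$ represent $s$ and $s_j$. Fix $j_0$ with $s_{j_0}\ne s$, and choose $g_n\in G$ so that the elements $\theta_{j_0}(g_n)\theta(g_n)^{-1}$ are distinct. After passing to a diagonal subsequence, each of the sequences $\theta_j(g_n)\theta(g_n)^{-1}$ either is eventually constant or eventually leaves every finite set. Let $J_1$ be the set of $j$ of the first kind. It omits $j_0$ and contains every $j$ with $s_j=s$. Put $c=\sum_{j\in J_1}b_j$.

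If $j\in J_1$, then $\sup_n\|(v_{g_n}b_j)|_{H\setminus F\theta(g_n)}\|_\infty$ is small for all large finite $F$. If $j\notin J_1$, then $\|(v_{g_n}b_j)|_{F\theta(g_n)}\|_\infty\to0$ for each finite $F$. Since the sum converges absolutely, for each $\eps>0$ there are $F$ and $n$ with
\[
 \big\|(v_{g_n}b)|_{F\theta(g_n)}-v_{g_n}c\big\|_\infty\le\eps .
\]
Hence $c$ is a limit, in the norm $\|\cdot\|_\infty$, of elements $v_{g_n}^{-1}\big((v_{g_n}b)|_{F\theta(g_n)}\big)$. If $b=0$, this gives $c=0$. If $b\in B$, it shows that the coefficients of $c$ lie in $\B$, so $c\in B$.

Repeat the argument with $J_1$ in place of $J$, and continue so as to remove in turn each $j$ with $s_j\ne s$. The resulting sums converge in norm to $b'$.
\end{proof}

We can now prove the decomposition theorem.

\begin{thm}\label{decomp}
Let $G$ and $H$ be any groups, and let $g\mapsto v_g$ be a homomorphism into the invertible group of $B=\ell^1(H,\B)$ with $\|v_g\|\le M$. Every $b\in B$ has a unique absolutely convergent expansion
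\[
 b=\sum_sP_sb,\qquad P_sb\in V_s,
\]
and $\sum_s\|P_sb\|\le M^2\|b\|$. The trajectories with $V_s\ne0$ form at most $M^2$ orbits under $H$.
\end{thm}

\begin{proof}
By Proposition~\ref{coherent}, $x_i\in\hat V_{s_i}$ for some trajectory $s_i$. By Lemma~\ref{unit},
\[
 b=\sum_ix_iy_ib=\sum_{i}\sum_{h\in H}x_i\,(y_ib)(h)\,u_h .
\]
The term indexed by $(i,h)$ lies in $\hat V_{s_ih}$, by \eqref{cov}, and the norms of the terms add up to at most $M^2\|b\|$. Collect the terms according to their trajectories. Lemma~\ref{separate} shows that the resulting sums lie in $B$, and that the expansion is unique.

Uniqueness and \eqref{cov} give
\begin{equation}\label{Pcov}
 P_{gs}(v_gb)=v_gP_sb,\qquad P_{sh}(bu_h)=(P_sb)u_h,\qquad P_s(bc)=(P_sb)c
\end{equation}
for $c\in\B$. For a set $O$ of trajectories, write $P_O=\sum_{s\in O}P_s$. If $O$ is an $H$-orbit, then $P_O$ commutes with right multiplication by $B$, so it is left multiplication by the idempotent $P_O(1)$. A non-zero idempotent has norm at least one, and the sum of $\|P_O(1)\|$ over all orbits is at most $M^2$.
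\end{proof}

\section{Isomorphisms between crossed products}

Let $\alpha$ and $\beta$ be actions of $G$ and $H$ on C*-algebras $\A$ and $\B$, and put $A=\ell^1(G,\A)$ and $B=\ell^1(H,\B)$. In order to treat isomorphisms and Morita equivalences together, we suppose that
\[
 \Phi:A\longrightarrow pBp
\]
is an algebra isomorphism, where $p\in B$ is a full idempotent. Write $1=\sum_lc_lpd_l$, a finite sum with $c_l,d_l\in B$. By Lemma~\ref{cont}, $\Phi$ and $\Phi^{-1}$ are bounded.

We regard $pB$ as an $A$--$B$-bimodule by means of $\Phi$. Both actions are faithful. Every right $B$-linear map on $pB$ is left multiplication by an element of $A$. Every left $A$-linear map $R$ on $pB$ is right multiplication by an element of $B$, namely by $\sum_lc_lR(pd_l)$.

Apply Theorem~\ref{decomp} to the bounded group
\[
 v_g=\Phi(u_g)+1-p .
\]
If $a\in\A$, then $v_g\Phi(a)v_g^{-1}=\Phi(\alpha_g(a))$, and these elements form a tight set by Lemma~\ref{tight}. By Lemma~\ref{mult}, left multiplication by $\Phi(a)$ preserves each $V_s$, and so commutes with each $P_s$. This applies in particular to $p=\Phi(1)$. Put
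\[
 W_s=pV_s,\qquad\Sigma=\{s:W_s\ne0\}.
\]
Then $pB$ is the $\ell^1$-direct sum of the closed $\A$--$\B$-bimodules $W_s$, $s\in\Sigma$, up to equivalence of norms. We have $\Phi(u_g)W_s=W_{gs}$ and $W_su_h=W_{sh}$, and $\Sigma/H$ is finite.

\begin{lem}\label{Hstab}
The stabilizer in $H$ of each $s\in\Sigma$ is $H_{\fc}$.
\end{lem}

\begin{proof}
Let $\theta$ represent $s$. An element $z\in H$ fixes $s$ exactly when the set $\{\theta(g)z\theta(g)^{-1}:g\in G\}$ is finite. It therefore suffices to show that $H=F\theta(G)$ for some finite $F$.

Take $0\ne b\in W_s$. For $h\in H$, expand $\Phi^{-1}(pd_lu_hp)=\sum_ga_{l,g}u_g$. Then
\[
 u_hb=\sum_lc_l(pd_lu_hp)b=\sum_{l,g}c_l\Phi(a_{l,g})v_gb,
\]
and $\sum_{l,g}\|a_{l,g}\|\le C$ for a constant $C$ independent of $h$. The elements $c_l\Phi(a)$, with $a$ in the unit ball of $\A$, form a tight set. Apply Lemma~\ref{mult} to this set with $\eps<\|b\|_\infty/C$. We obtain a finite $F$, independent of $h$, such that every coefficient of $u_hb$ outside $F\theta(G)$ has norm less than $\|b\|_\infty$. If $\|b(h_0)\|=\|b\|_\infty$, it follows that $hh_0\in F\theta(G)$ for every $h\in H$.
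\end{proof}

\begin{lem}\label{free}
Suppose that $G$ and $H$ are ICC. Then each $W_s$ is a finitely generated projective right $\B$-module, and both $G$ and $H$ act freely on $\Sigma$.
\end{lem}

\begin{proof}
By Lemma~\ref{Hstab}, $H$ acts freely. Fix $s\in\Sigma$ and put
\[
 \xi_h=P_s(pu_h)=P_{sh^{-1}}(p)u_h\in W_s .
\]
The trajectories $sh^{-1}$ are distinct, so $\sum_h\|\xi_h\|<\infty$. The maps $\varphi_h(b)=\beta_h^{-1}(b(h))$ are contractive and right $\B$-linear. For $b\in W_s$ we have $b=\sum_hpu_h\varphi_h(b)$, and applying $P_s$ gives
\begin{equation}\label{basis}
 b=\sum_h\xi_h\varphi_h(b).
\end{equation}
A large finite partial sum of this series is an invertible module map on $W_s$. Hence $W_s$ is isomorphic, as a Banach module, to a direct summand of some $\B^m$. Formula \eqref{basis} also shows that bounded subsets of $W_s$ are tight.

Let $G_s$ be the stabilizer of $s$ in $G$, and take $0\ne b\in W_s$. The set $\{v_gb:g\in G_s\}$ is bounded in $W_s$, and hence tight. Since $b=\sum_lbc_lpd_l$, there is an $l$ with $a=\Phi^{-1}(bc_lp)\ne0$. Apply Lemma~\ref{tight} to the map $b'\mapsto\Phi^{-1}(pb'c_lp)$ from $B$ to $A$. It shows that $\{u_ga:g\in G_s\}$ is tight in $A$, which forces $G_s$ to be finite. Now $G_{sh}=G_s$ for all $h\in H$. So $G_s$ is normalized by the stabilizer of the orbit $sH$, which has finite index in $G$. Therefore $G_s\subseteq G_{\fc}=\{e\}$.
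\end{proof}

\begin{prop}\label{structure}
Suppose that $G$ and $H$ are ICC. Then $\Sigma/H$ and $G\backslash\Sigma$ are finite, and there are non-zero central projections $q_s\in\A$ and $r_s\in\B$, $s\in\Sigma$, with the following properties.
\begin{enumerate}
\item The projection $q_s$ depends only on $sH$, and these projections, one for each orbit, have sum $1$. The same holds for $r_s$ and the orbits $Gs$. Also $\alpha_g(q_s)=q_{gs}$ and $\beta_h^{-1}(r_s)=r_{sh}$.
\item The algebras $\A q_s$ and $\B r_s$ act faithfully and unitally on $W_s$, and each is the commutant of the other among the bounded operators on $W_s$.
\item The set $\{(g,h):gs=sh\}$ is the graph of an isomorphism $\phi$ from the stabilizer of $sH$ in $G$ onto the stabilizer of $Gs$ in $H$. The formula $T_gb=v_gbu_{\phi(g)}^{-1}$ defines a uniformly bounded representation of the former group on $W_s$, and
\[
 T_g(a\cdot b\,c)=\alpha_g(a)\cdot(T_gb)\,\beta_{\phi(g)}(c)\qquad(a\in\A,\ c\in\B).
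\]
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $a=\sum_ga(g)u_g\in A$ leaves every $W_s$ invariant. The term $a(g)u_g$ maps $W_s$ into $W_{gs}$, and the trajectories $gs$ are distinct. By uniqueness of expansions, $a(g)u_g$ annihilates every $W_s$ when $g\ne e$. Hence $a\in\A$. In the same way, an element of $B$ which leaves every $W_s$ invariant under right multiplication lies in $\B$.

The projection $P_{sH}$ on $pB$ is right $B$-linear and preserves every $W_t$. It is therefore left multiplication by an idempotent $q_s\in\A$. Since $P_{sH}$ commutes with the action of $\A$, the idempotent $q_s$ is central in $\A$, and so it is a projection. Similarly $P_{Gs}$ is left $A$-linear, and is right multiplication by a central projection $r_s\in\B$. We have $r_s=\sum_lc_lP_{Gs}(pd_l)$. So the norms of the $r_s$, one for each $G$-orbit, have a finite sum, and $G\backslash\Sigma$ is finite. The rest of (1) follows from \eqref{Pcov}.

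An element of $\A q_s$ which annihilates $W_s$ annihilates every $W_{sh}=W_su_h$, and hence all of $pB$. So $\A q_s$ acts faithfully. Let $R$ be a bounded right $\B$-linear map on $W_s$. Define $\tilde R(bu_h)=(Rb)u_h$ for $b\in W_s$ and $h\in H$, and put $\tilde R=0$ on $W_t$ for $t\notin sH$. This is well defined because $H$ acts freely. By Theorem~\ref{decomp} it extends to a bounded map on $pB$, which is right $B$-linear and preserves every $W_t$. Hence it is left multiplication by an element of $\A q_s$. The other half of (2) is proved in the same way, using $\tilde R(v_gb)=v_gRb$ and the boundedness of the $v_g$.

Statement (3) follows from \eqref{cov} and the fact that the two actions on $\Sigma$ are free and commute.
\end{proof}

We come to the main result.

\begin{thm}\label{main}
Let $G$ and $H$ be ICC groups acting on non-empty compact Hausdorff spaces $X$ and $Y$. The algebras $\ell^1(G,C(X))$ and $\ell^1(H,C(Y))$ are Morita equivalent if and only if the actions are virtually conjugate.
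\end{thm}

\begin{proof}
One direction is Example~\ref{induced}. Conversely, a Morita equivalence provides an isomorphism $\Phi$ as above, with $\A=C(X)$ and $\B=M_n(C(Y))$ for some $n$. The projections $q_s$ and $r_s$ of Proposition~\ref{structure} are the characteristic functions of non-empty clopen sets $X_s\subseteq X$ and $Y_s\subseteq Y$.

By part (2) of that proposition, the centres of $\A q_s$ and $\B r_s$ act on $W_s$ as the same algebra of operators. Thus there is an algebra isomorphism $\pi:C(X_s)\to C(Y_s)$ such that
\[
 f\cdot b=b\,\pi(f)\qquad(f\in C(X_s),\ b\in W_s).
\]
Applying $T_g$ to this identity gives $\pi\circ\alpha_g=\beta_{\phi(g)}\circ\pi$. So $\pi$ is induced by a homeomorphism between $X_s$ and $Y_s$ which, together with $\phi$, conjugates the action of the stabilizer of $sH$ to that of the stabilizer of $Gs$. These stabilizers have finite index.

Finally, choose one $s$ from each of the finitely many orbits of $G\times H$ in $\Sigma$. By part (1), the translates of the corresponding sets $X_s$ and $Y_s$ partition $X$ and $Y$ as required.
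\end{proof}

\begin{cor}\label{conj}
Let $G$ and $H$ be ICC groups acting indecomposably on non-empty compact Hausdorff spaces $X$ and $Y$; for example, let $X$ and $Y$ be connected. The following are equivalent:
\begin{enumerate}
\item the actions are conjugate;
\item $\ell^1(G,C(X))$ and $\ell^1(H,C(Y))$ are isomorphic as algebras;
\item $\ell^1(G,C(X))$ and $\ell^1(H,C(Y))$ are Morita equivalent.
\end{enumerate}
\end{cor}

\section{Group algebras and simple coefficient algebras}

For scalar coefficients, Proposition~\ref{structure} describes the isomorphism itself.

\begin{cor}\label{wendel}
Let $G$ be an ICC group, let $H$ be any group, and let $\Phi:\ell^1(G)\to\ell^1(H)$ be an algebra isomorphism. Then there are an isomorphism $\phi:G\to H$, a unitary character $\chi$ of $G$ and an invertible $w\in\ell^1(H)$ such that
\[
 \Phi(u_g)=\chi(g)\,wu_{\phi(g)}w^{-1}\qquad(g\in G).
\]
\end{cor}

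\begin{proof}
A group is ICC exactly when its group algebra has trivial centre, so $H$ is ICC. Apply Proposition~\ref{structure} with $p=1$. All $q_s$ and $r_s$ equal $1$, so both groups are transitive on $\Sigma$, and $\phi$ maps $G$ onto $H$. By part (2), $W_s=\bbC w$ is one dimensional. Thus $T_gw=\chi(g)w$ for a bounded character $\chi$. By Theorem~\ref{decomp}, the element $1$ is an absolutely convergent combination of the $wu_h$, and also of the $v_gw$. Hence $w$ is invertible.
\end{proof}

Theorem~\ref{decomp} is also useful for groups with a large centre. The hypothesis below holds for ICC groups. It also holds for groups in which $g^n=k^n$, $n\ge1$, implies $g=k$, and these include the torsion-free nilpotent groups and the bi-orderable groups.

\begin{thm}\label{central}
Suppose that $G_{\fc}$ and $H_{\fc}$ are torsion-free and central in $G$ and $H$ respectively. If $\ell^1(G)$ and $\ell^1(H)$ are isomorphic as algebras, then $G$ and $H$ are isomorphic.
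\end{thm}

\begin{proof}
We use the notation of Section~4, with $p=1$. The isomorphism $\Phi$ carries the centre $\ell^1(G_{\fc})$ onto the centre $D=\ell^1(H_{\fc})$. The spectrum of $D$ is the connected group $\widehat{H_{\fc}}$, so $D$ has no non-trivial idempotents. By Lemma~\ref{Hstab}, each $s\in\Sigma$ has stabilizer $H_{\fc}$ in $H$. So each $W_s$ is a $D$-module, and $G_{\fc}\subseteq G_s$.

We first show that $G_s=G_{\fc}$. Let $h$ run through a transversal of $H_{\fc}$, and write $b=\sum_hu_h\varphi_h(b)$ with $\varphi_h(b)\in D$. As in \eqref{basis}, we obtain $b=\sum_h\xi_h\varphi_h(b)$ for $b\in W_s$, where $\xi_h=P_s(u_h)$ and $\sum_h\|\xi_h\|<\infty$. Apply $\Phi^{-1}$, which maps $D$ into $\ell^1(G_{\fc})$. We see that, for each $\eps>0$, the unit ball of $\Phi^{-1}(W_s)$ is supported to within $\eps$ on finitely many cosets of $G_{\fc}$. This ball is invariant under left translation by $G_s$, so $G_s/G_{\fc}$ is finite.

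As in Lemma~\ref{free}, $G_s$ is normalized by a subgroup of finite index. Hence some subgroup $G_1$ of finite index normalizes $G_s$ and acts trivially on $G_s/G_{\fc}$. If $g\in G_s$ and $k\in G_1$, then $kgk^{-1}=zg$ with $z\in G_{\fc}$. Some power $g^n$, $n\geq1$, is central, so $z^n=e$, and therefore $z=e$. Thus $g$ commutes with $G_1$, and $g\in G_{\fc}$.

Now repeat the proof of Proposition~\ref{structure}, expanding elements over the cosets of $G_{\fc}$ and $H_{\fc}$. An element of either algebra which preserves every $W_t$ is central. The idempotents $q_s$ and $r_s$ are therefore equal to $1$, and both groups are transitive on $\Sigma$. A bounded $D$-linear map $R$ on $W_s$ commutes with the stabilizer $H_{\fc}$, so its extension $\tilde R$ is again well defined. Hence $R$ is multiplication by a unique element of $D$.

The group $S=\{(g,h):gs=sh\}$ projects onto $G$ with kernel $\{e\}\times H_{\fc}$, and onto $H$ with kernel $G_{\fc}\times\{e\}$. It acts on $W_s$ by the $D$-linear maps $b\mapsto v_gbu_h^{-1}$. This gives a homomorphism $\kappa:S\to D^{-1}/\exp D$.

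By the Arens--Royden theorem \cite{Gam}, $D^{-1}/\exp D$ is the group of nowhere vanishing continuous functions on $\widehat{H_{\fc}}$ modulo exponentials. By van Kampen's theorem \cite{vK}, each class contains exactly one character. So $\kappa$ maps $\{e\}\times H_{\fc}$ isomorphically onto $D^{-1}/\exp D$. The same argument in $\ell^1(G_{\fc})$ shows that this is also true of $G_{\fc}\times\{e\}$. Consequently $\ker\kappa$ projects isomorphically onto both $G$ and $H$.
\end{proof}

We turn to non-commutative coefficients. Two actions $\alpha$ and $\beta$ of $G$ are \emph{Morita equivalent} \cite{Com} if there is an $\A$--$\B$ imprimitivity bimodule $W$ with a linear action $T$ of $G$ such that
\[
 T_g(abc)=\alpha_g(a)(T_gb)\beta_g(c),\qquad\langle T_gb,T_gb'\rangle_{\B}=\beta_g(\langle b,b'\rangle_{\B}).
\]

\begin{thm}\label{simple}
Let $\alpha$ and $\beta$ be actions of ICC groups $G$ and $H$ on simple unital C*-algebras $\A$ and $\B$. The algebras $\ell^1(G,\A)$ and $\ell^1(H,\B)$ are Morita equivalent if and only if there is an isomorphism $\phi:G\to H$ such that the actions $\alpha$ and $\beta\circ\phi$ are Morita equivalent.
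\end{thm}

\begin{proof}
If the actions are Morita equivalent, then $G$ acts on the linking algebra, and the two crossed products are full corners of its crossed product.

For the converse we may replace $\B$ by $M_n(\B)$, and so assume that we are in the setting of Section~4. Since the centres of $\A$ and $\B$ are trivial, Proposition~\ref{structure} gives an isomorphism $\phi:G\to H$. By Lemma~\ref{free}, $W=W_s$ is a Hilbert $\B$-module in an equivalent norm, and its bounded module maps form a simple unital C*-algebra $\mathcal E$. The module is full because $\B$ is simple. The left action is an algebra isomorphism of $\A$ onto $\mathcal E$.

Every algebra isomorphism between C*-algebras is a $*$-isomorphism composed with the exponential of a derivation \cite{Oka}, and every derivation of a simple unital C*-algebra is inner \cite{Sak}. After altering the inner product by an invertible element of $\mathcal E$, we may therefore assume that $\A\to\mathcal E$ is a $*$-isomorphism. Then $W$ is an imprimitivity bimodule.

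For $g\in G$, the form $\beta_{\phi(g)}^{-1}(\langle T_gb,T_gb'\rangle)$ is a second inner product for which $\A$ acts by a $*$-representation. As $W$ is finitely generated and projective, this form equals $\langle z_gb,b'\rangle$ for a positive invertible $z_g\in\mathcal E$. The element $z_g$ commutes with $\mathcal E$, so it is a scalar. The map $g\mapsto z_g$ is a bounded homomorphism into $(0,\infty)$, and hence $z_g=1$ for all $g$.
\end{proof}

\begin{rem}
The ICC hypothesis entered through the stabilizers of the trajectories. If $H=H_{\fc}$, Theorem~\ref{decomp} need not separate anything, so our results do not classify actions of abelian groups. Example~\ref{sturm} shows that for $\bbZ^2$ the answer must be coarser than virtual conjugacy. For group algebras, finite normal subgroups are a genuine obstruction, since $G\times\bbZ/4$ and $G\times(\bbZ/2)^2$ always have isomorphic group algebras. We do not know whether Theorem~\ref{central} extends to all torsion-free groups.
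\end{rem}

\end{document}
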